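# Which Descriptors Are Provably the Best for Complex Networks?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa and Andrade ranked thirteen measurements by how well they separate simulated Erdős–Rényi, Barabási–Albert, Watts–Strogatz and geographical networks. This work finds descriptors that are asymptotically optimal among all functions of a network. Descriptors are compared on networks of $N$ nodes in which a fraction $\varepsilon$ of the edges is kept and the rest is replaced at random. Define the rank of a connected motif as its number of edges plus its number of bridges. Two sparse models with well-defined motif densities can be told apart if and only if $N\varepsilon^r\to\infty$, where $r$ is the lowest rank at which their densities differ. At the threshold we obtain the exact optimal error for any finite family of such models. It is attained by one explicit descriptor for each motif of rank $r$, computed from $\lfloor r/2\rfloor$ hierarchical levels. For the four classical models, the threshold is generically $N^{-1/3}$ when $\varepsilon$ is known, and it is $N^{-1/4}$ when $\varepsilon$ is unknown. In the hardest case of the latter problem, the hierarchical degrees are optimal.

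*The object of statistical methods is the reduction of data.* (R. A. Fisher)

## I. Introduction

Deciding which model produced a network usually starts with a choice of measurements. Costa and Andrade [1] studied this choice for the Erdős–Rényi (ER), Barabási–Albert (BA), Watts–Strogatz (WS) and geographical (GG) models. From canonical projections of simulated networks with up to 300 nodes, they found that clustering coefficients contributed most to the separation, while hierarchical degrees and the average shortest path contributed little. Other studies have used larger feature sets and stronger classifiers (e.g. [2–5]). Such comparisons order a given list of features, but they cannot exclude a better feature outside the list.

Optimality has been proved in the theory of planted structures, mostly for one structured model against ER. Detection of a noisy ring was studied by Cai, Liang and Rakhlin [6] and by Mao, Wein and Zhang [7], for degrees growing with the network. Exact limiting errors are known for planted matchings [8] and for dense high-dimensional geometric graphs [9]. Chen and Li [10] give conditions under which a noisy planted subgraph is undetectable in a sparse ER graph. The works closest in aim to ours are those of Yu, Zadik and Zhang [11] and of Bangachev and Bresler [12], who identify the best subgraph counts for whole classes of models. Their comparison is with a dense ER graph, and their optimality is among polynomials of bounded degree. Tests between two structured models have been analyzed for particular community models, again within low-degree polynomials [13, 14].

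Here we treat arbitrary finite families from a broad class of models with constant mean degree. None of the models need be ER, and the competing descriptors are unrestricted. On large noiseless networks many descriptors are nearly perfect, so we ask which ones keep working as the fraction $\varepsilon$ of genuine edges decreases. The setting of [1] is $\varepsilon=1$.

The answer has a simple explanation. A motif with $e$ edges survives about $N\varepsilon^e$ times. Random edges readily imitate its $b$ bridges, but they rarely close a short cycle, so the motif has about $N\varepsilon^{e-b}$ imitations. The squared signal-to-noise ratio is therefore $N\varepsilon^{e+b}$. Our main result, Theorem 2, shows that these counts exhaust the available information, down to the limiting error probability. To our knowledge, neither this ranking nor its optimality was known.

Section II defines the models and Section III the descriptors. Section IV gives the optimality criterion and five lemmas. Section V proves the theorems and applies them to the four models, and Section VI discusses their scope.

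## II. Basic Concepts

### A. Motifs, Bridges and Ranks

A *motif* is a finite connected simple graph $F$ with at least one edge. It has $e(F)$ edges, of which $b(F)$ are *bridges*, that is, edges on no cycle. Put $c(F)=e(F)-b(F)$. The *rank* of $F$ is

$$\rho(F)=e(F)+b(F)=2e(F)-c(F).$$

The *pieces* of a graph are the components left when all its bridges are deleted. Each piece is a single node or a bridgeless motif. A motif $F$ has $b(F)+1$ pieces, and $F\subseteq K$ implies $c(F)\le c(K)$.

| Rank | Motifs |
|---|---|
| 2 | edge |
| 3 | triangle $\triangle$ |
| 4 | two-edge path (wedge) $\wedge$; square $\square$ |
| 5 | triangle with a pendant edge; pentagon; square with one diagonal |
| 6 | three-edge trees; square with a pendant edge; bridgeless six-edge motifs |

*Table I. The motifs of lowest rank.*

We write $x_F(\Gamma)$ for the number of copies of $F$ in $\Gamma$, not necessarily induced, and $n_F(\Gamma)$ for the number of components isomorphic to $F$. The number of automorphisms of $F$ is $\operatorname{aut}F$. Limits are taken as $N\to\infty$, and "whp" means with probability tending to one. The symbols $O_P$ and $o_P$ denote orders in probability.

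### B. Network Models

A *model* is a sequence of random graphs $\Gamma$ on $N$ nodes. The labels are uniformly permuted, so only the topology is informative. The model is *tame* if every motif has a *density* $t_F\ge0$ such that

$$x_F(\Gamma)=Nt_F+O_P\big(1+\sqrt{Nt_F}\big).\tag{1}$$

A single node has density 1. This is the only structural assumption in the general theory.

The four models have mean degree $k=2m$, with a fixed integer $m\ge2$.

- ER joins each pair with probability $k/N$.
- BA is preferential attachment with $m$ edges per new node, as defined in [15].
- WS joins each node of a ring to its $m$ clockwise neighbors. The far end of each edge is then moved, independently with probability $1-\sigma$, to a uniform node. Here $0<\sigma\le1$ is fixed.
- GG joins those pairs of $N$ uniform points in the unit square that are closer than $\sqrt{k/(\pi N)}$.

Loops and repeated edges are discarded. We check in Section V that ER, WS and GG are tame. BA is treated separately because of its hubs.

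### C. The Observed Network

Fix $k>0$, and let $\varepsilon=\varepsilon_N\in(0,1]$ be the *retention*. Given $\Gamma$, the observed network $G$ has independent edges with

$$P(G_{ij}=1\mid\Gamma)=q+\varepsilon\Gamma_{ij},\qquad q=(1-\varepsilon)k/N.\tag{2}$$

This is essentially the rewiring used in [6]. It preserves the mean degree when that equals $k$, although the general results do not require this. Applying (2) with retention $a$ and then with retention $\varepsilon$ is the same as applying it once with retention $a\varepsilon$.

Equivalently, $G=S\cup\Xi$. Here $S$ keeps each edge of $\Gamma$ with probability $\varepsilon/(1-q)$, and $\Xi$ is an independent ER graph with edge probability $q$. We write the first probability as $\varepsilon$. The omitted factor changes each $N\varepsilon^j$ by $O(\varepsilon^j)$, which all error terms below absorb.

## III. Hierarchical Measurements

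The shell $H_i(\ell)$ consists of the nodes at distance $\ell$ from $i$. As in [1], $\langle k(\ell)\rangle$ is its average size, and $\langle k^H(\ell)\rangle$ is the average number of edges between $H_i(\ell)$ and $H_i(\ell+1)$.

To each motif we attach the descriptor

$$W_F=\sum_{F'}\ \prod_{ij\text{ bridge of }F'}(G_{ij}-q)\prod_{ij\text{ other edge of }F'}G_{ij},\tag{3}$$

where $F'$ runs over the copies of $F$ in the complete graph on the $N$ nodes. Centering edges is a known device, used in signed triangle counts [16] and in estimators for noisy networks [17]. In (3) only the bridges are centered, so $W_F=x_F(G)$ for bridgeless $F$.

These descriptors are hierarchical. Expanding (3) gives counts of subgraphs of $F$. By inclusion–exclusion, these are polynomials in the counts of motifs with no more nodes than $F$. A motif of rank $r$ has at most $r$ nodes, and a connected graph on at most $r$ nodes has radius at most $\lfloor r/2\rfloor$. Hence $W_F$ is determined by the subnetworks spanned by the first $\lfloor r/2\rfloor$ shells around the nodes.

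At rank 4 the link with [1] is explicit:

$$\begin{aligned}W_\wedge&=x_\wedge-qN(N-2)\langle k\rangle+\tfrac12q^2N(N-1)(N-2),\\ N\langle k^H(1)\rangle&=2x_\wedge-6x_\triangle,\\ N\langle k^H(1)\rangle-N\langle k(2)\rangle&=4x_\square.\end{aligned}\tag{4}$$

The first two identities always hold. The third holds if $G$ contains no $K_{2,3}$ and no square with a diagonal. Its left side then counts the ordered nonadjacent pairs with two common neighbors.

## IV. Feature Selection Methods

Given $L$ equally likely models, let $A_N$ be the largest probability of correct classification achieved by any function of $G$. A set of descriptors is *optimal* if some rule using only those descriptors has accuracy $A_N-o(1)$. No further measurement can then improve the limiting accuracy.

### A. Separating Signal from Noise

**Lemma 1.** *Let $\Gamma$ be tame, and let $\Gamma_\eta$ keep each edge independently with probability $\eta=\eta_N$. With $e=e(F)$,*

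$$x_F(\Gamma_\eta)=N\eta^et_F+O_P(\sqrt{N\eta^e}).$$

*Moreover, $x_F(\Gamma_\eta)$ is $O_P(N\eta^e)$, and it is $O_P(\eta^e)$ if $t_F=0$.*

*Proof.* Given $\Gamma$, the mean is $\eta^ex_F(\Gamma)$. The variance is at most $\eta^e$ times the number of pairs of copies sharing an edge. The union of such a pair is a motif of bounded size, so there are $O_P(N)$ pairs. Apply (1) and the inequalities of Chebyshev and Markov. ∎

A copy of $F$ in the complete graph is *clean* for $S$ if each of its pieces is an entire component of $S$. For $b(F)\ge1$, let $V_F$ be the sum over clean copies of $\prod_{\text{bridges}}(\Xi_{ij}-q)$. For bridgeless $F$, put $V_F=0$.

**Lemma 2.** *Let $S$ be fixed, with $x_K(S)\le\omega N\varepsilon^{e(K)}$ for all motifs $K$ with at most $2e(F)$ edges, where $\omega\ge1$. Then*

$$W_F=(1-q)^{e(F)}x_F(S)+V_F+R_F,$$

*where, for a constant $C=C(F,k)$,*

$$EV_F^2\le C\omega^CN\varepsilon^{c(F)},\qquad ER_F^2\le C\omega^C\big(1+N\varepsilon^{c(F)+1}\big).$$

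*Proof.* Write $G_{ij}=q+(1-q)S_{ij}+Y_{ij}$, where the variables $Y_{ij}=(1-S_{ij})(\Xi_{ij}-q)$ are independent and centered. Expand (3) as a sum over injective maps of the nodes of $F$. Each term marks every edge of $F$ with $S$, $Y$ or $q$, and no bridge is marked $q$. Marking all edges $S$ gives $(1-q)^{e(F)}x_F(S)$.

Fix another marking, with $s$, $y$ and $d$ edges of the three kinds. The $S$-edges split the nodes of $F$ into $g$ components, single nodes included. Let $f$ of these touch no $Y$-edge.

In the second moment of this term, a pair of maps contributes only if both send the $S$-edges into $S$ and both have the same set of $Y$-edge images. The contribution is then at most $q^{y+2d}$. Consider the graph formed by the nodes and $S$-edges of both images. It has at least $s$ edges. It has at most $g+f$ components, because each component of the second image that touches a $Y$-edge meets the first image. There are therefore at most $C\omega^CN^{g+f}\varepsilon^s$ pairs, and the second moment is at most

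$$C\omega^CN^{g+f-y-2d}\varepsilon^s.\tag{5}$$

Suppose $d\ge1$. Deleting one $q$-edge leaves $F$ connected, so $g\le y+d$. Also $f\le d$. This is clear if $g=1$. Otherwise, a component touching no $Y$-edge is left by at least two $q$-edges, since a single one would be a bridge. Thus (5) is at most $C\omega^C$.

Suppose $d=0$. Then $f=0$ and $g\le y+1$. If $g\le y$, the same bound holds. If $g=y+1$, every $Y$-edge is a bridge. Hence $s\ge c(F)+1$, except for the one marking whose $Y$-edges are exactly the bridges.

For that marking, the clean maps give $(1-q)^{c(F)}V_F$, and (5) bounds $EV_F^2$. The image of any other contributing map meets a further edge of $S$. Including this edge in the count of pairs gains a factor $\varepsilon$. Finally, the error from replacing $(1-q)^{c(F)}$ by 1 is absorbed in $R_F$. ∎

### B. Fluctuations at the Threshold

For the rest of this section, fix $r\ge3$ and tame models $l=1,\dots,L$ whose densities $t_F^l$ agree whenever $\rho(F)<r$. Assume that

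$$N\varepsilon^r\to\tau\in(0,\infty).\tag{6}$$

Let $C_r$ be the cycle of length $r$, and put $\nu=k^r/(2r)$. For a motif with a bridge and at most $r$ edges, define

$$v_F=\frac{k^{b(F)}}{\operatorname{aut}F}\prod_{J\text{ piece of }F}t_J\operatorname{aut}J,\qquad \mu_F=v_FN\varepsilon^{c(F)}.\tag{7}$$

These pieces have fewer than $r$ edges, so $v_F$ is the same for all the models. Let $\mathcal F$ be the set of such motifs with $v_F>0$. For $F\in\mathcal F$, the number $\mu_F$ grows at least like $N^{1/r}$.

For a bridgeless motif $J$, let $z_J$ be the number of pieces of $S$ isomorphic to $J$.

**Lemma 3.** *Under model $l$, the vector $(z_J)_{e(J)\le r}$ is within $o(1)$ in total variation of a vector of independent Poisson variables. For $e(J)=r$, the mean is $\tau t_J^l$. For $e(J)<r$, the mean is $O(N\varepsilon^{e(J)})$ and does not depend on $l$.*

*Proof.* If $t_J^l=0$, then $z_J=0$ whp by Lemma 1, and we discard this coordinate. Put $\eta=\sqrt\varepsilon$, and obtain $S$ by thinning $S'=\Gamma_\eta$ again with probability $\eta$. By Lemma 1, whp no component of $S'$ has more than $2r$ edges. Condition on such an $S'$.

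Each component of $S'$ independently produces a vector $\kappa$ of piece counts, which is nonzero with probability $O(\eta^3)$. The laws $\mathrm{Bin}(n,p)$ and $\mathrm{Poi}(np)$ are within $p$ in total variation [18]. Apply this, for each of the boundedly many shapes, to the number of components that produce a nonzero vector. At cost $o(1)$, we may replace $z$ by $\sum_{\kappa\ne0}\kappa P_\kappa$, where the $P_\kappa$ are independent Poisson variables. The conditional mean of $z$ is unchanged.

Write $z_J=P_J+D_J$, where $P_J$ comes from the unit vector and $D_J$ from the vectors with at least two pieces. A component contributing to $D_J$ must have, and keep, at least $e(J)+3$ edges. By Lemma 1, the conditional mean and variance of $D_J$ are therefore $O_P(N\varepsilon^{e(J)+3})$.

Every bridgeless motif in $S$ lies inside one piece, so $x_J(S)=\sum_Kx_J(K)z_K$. This system is triangular with unit diagonal. Inverting it gives $z_J=\sum_K\gamma_{JK}x_K(S)$, where $K\supseteq J$ is bridgeless with at most $2r$ edges, and $\gamma_{JJ}=1$. Lemma 1 now yields

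$$E[z_J\mid S']=\sum_K\gamma_{JK}\eta^{e(K)}x_K(S')=\zeta_J^l+o_P\big(\sqrt{N\varepsilon^{e(J)}}\big),$$

where $\zeta_J^l=\sum_K\gamma_{JK}N\varepsilon^{e(K)}t_K^l$.

Condition also on all the $D_J$, which makes the coordinates independent. If $e(J)=r$, then $D_J=0$ whp, and the mean of $P_J$ tends to $\tau t_J^l$ in probability. If $e(J)<r$, then $\zeta_J^l\sim N\varepsilon^{e(J)}t_J\to\infty$. Moreover $\zeta_J^l-\zeta_J^1=O(1)$, because only terms with $e(K)\ge r$ differ. Thus $z_J$ is a translated Poisson variable with mean $\zeta_J^1+o_P(\sqrt{\zeta_J^1})$ and variance $(1+o_P(1))\zeta_J^1$. By the local limit theorem, its law is within $o_P(1)$ of $\mathrm{Poi}(\zeta_J^1)$. ∎

Call a deterministic sequence of graphs $S$ *good* if:

1. no component has more than $r$ edges;
2. $x_K(S)\le N\varepsilon^{e(K)}\log N$ for every motif $K$;
3. $n_J(S)=(1+o(1))N\varepsilon^{e(J)}t_J$ whenever $J$ is a single node or a bridgeless motif with fewer than $r$ edges.

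By Lemma 1, the random $S$ satisfies these conditions on an event of probability tending to one. For the third, note that $x_J(S)-n_J(S)$ counts copies lying in larger components, and so is $O_P(N\varepsilon^{e(J)+1})$.

**Lemma 4.** *Let $S$ be good. For each bridgeless motif $F$, whp $W_F=x_F(S)+x_F(\Xi)$, and the last term vanishes whp unless $F$ is a cycle. The variables*

$$\big(W_F-x_F(S)\big)/\sqrt{\mu_F}\quad(F\in\mathcal F),\qquad W_{C_r}-x_{C_r}(S)$$

*converge jointly to independent variables, standard normal for $F\in\mathcal F$ and $\mathrm{Poi}(\nu)$ for the last.*

*Proof.* Consider copies of a bridgeless $F$ with $s\ge1$ edges in $S$ and $y\ge1$ edges in $\Xi\setminus S$. The $S$-edges split the nodes into $g\le y$ components. The expected number of such copies is at most $C(\log N)^CN^{g-y}\varepsilon^s\to0$. A bridgeless motif other than a cycle has more edges than nodes, so whp it is absent from $\Xi$. This proves the first assertion.

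By Lemma 2, it remains to treat $V_F/\sqrt{\mu_F}$ and $x_{C_r}(\Xi)$. The moments of the latter tend to those of $\mathrm{Poi}(\nu)$ [19]. There are $(1+o(1))\mu_Fq^{-b(F)}$ clean copies of $F$, and a clean copy is determined by its bridges. Hence the $V_F$ are centered and uncorrelated, with variances $(1+o(1))\mu_F$.

Expand any joint cumulant into tuples of summands. A tuple contributes only if its summands are linked through shared edge variables. It then contributes $O(q^h)$, where $h$ is the number of distinct edge variables. Contract each component of $S$ to a point. The $h$ edges become a connected multigraph on $n\le h+1$ points.

If the tuple contains a cycle, then $n\le h$. As the components of $S$ have bounded size, all such tuples together contribute $O(1)$. If the tuple consists of clean copies, one of shape $F$, there are $O(N^n\varepsilon^{c(F)})$ choices, and the total is $O(\mu_F)$.

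So a cumulant mixing the cycle count with some $V_F$ is $O(1)$. A cumulant of three or more $V_F$ is of the order of the smallest $\mu_F$ involved, at most. Both tend to zero after normalization, and the method of moments completes the proof. ∎

### C. Likelihood Ratios

Let $B$ be a good sequence without $r$-cycles. Let $X$ be a random set of further edges whose law is invariant under the automorphisms of $B$. Suppose that $B\cup X$ is good and has a nonrandom isomorphism type. Suppose also that its components containing edges of $X$ are of two kinds:

- a fixed number $u$ of $r$-cycles on isolated nodes of $B$;
- copies of motifs of $\mathcal F$ that are clean for $B$.

Put $s_F=x_F(B\cup X)-x_F(B)$, and assume that $s_F/\sqrt{\mu_F}\to\theta_F<\infty$ for $F\in\mathcal F$.

Let $Q$ and $P$ be the laws of $B\cup\Xi$ and $B\cup X\cup\Xi$, and let $\mathcal L=dP/dQ$. With $(T)_u$ denoting the falling factorial, define

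$$Z_F=\frac{W_F-x_F(B)}{\sqrt{\mu_F}},\qquad T=W_{C_r},\qquad \Lambda_{\theta,u}=e^{\theta\cdot Z-|\theta|^2/2}\,\frac{(T)_u}{\nu^u}.$$

**Lemma 5.** *Under these assumptions,*

$$\lim_{M\to\infty}\limsup_{N\to\infty}E_Q\big(\mathcal L-\min(\Lambda_{\theta,u},M)\big)^2=0.$$

*Proof.* We start from the usual orthogonal expansion for planted subgraphs (e.g. [10]):

$$\mathcal L=E_X\prod_{ij\in X}\frac{G_{ij}}q=\sum_\alpha P(\alpha\subseteq X)\prod_{ij\in\alpha}\frac{G_{ij}-q}q.$$

It gives $E_Q\mathcal L^2\le\sum_\alpha P(\alpha\subseteq X)^2q^{-|\alpha|}$.

If $\alpha$ can occur inside $X$, the new components of $B\cup\alpha$ are $i$ cycles of length $r$ and $j_F$ clean copies of each $F\in\mathcal F$. Incomplete cycles give clean paths. Call $(i,j)$ the type of $\alpha$, and let $\mathcal N_{i,j}$ be the number of edge sets of this type. The automorphisms of $B$ act transitively on these sets, so $P(\alpha\subseteq X)$ depends only on the type.

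Each clean copy of $F$ created by $X$ is counted in $s_F$. Hence

$$P(\alpha\subseteq X)\le\frac1{\mathcal N_{i,j}}\binom ui\prod_F\frac{s_F^{j_F}}{j_F!}.$$

If $J$ is a piece of $F$, then $s_F=O(\sqrt{N\varepsilon^{e(J)}})=o(n_J(B))$. So $X$ touches a vanishing fraction of the components of $B$ of each shape. Choosing the new components one at a time therefore gives

$$\mathcal N_{i,j}\,q^{|\alpha|}\ge\frac{((1-\delta)\nu)^i}{i!}\prod_F\frac{((1-\delta)\mu_F)^{j_F}}{j_F!},$$

with $\delta\to0$ uniformly over the types that occur. Summing over types,

$$\limsup E_Q\mathcal L^2\le e^{|\theta|^2}\sum_{i=0}^u\binom ui^2\frac{i!}{\nu^i}.\tag{8}$$

Apply Lemma 4 to $B$ and to $B\cup X$. Under $Q$, the pair $(Z,T)$ tends to $\mathrm{Normal}(0,I)\times\mathrm{Poi}(\nu)$. Under $P$, it tends to the same law shifted by $(\theta,u)$. The likelihood ratio of these two limits is $\Lambda=\Lambda_{\theta,u}$. Since $(T)_u^2=\sum_i\binom ui^2i!\,(T)_{2u-i}$, the right side of (8) equals $E\Lambda^2$ under the first limit.

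We finish as in Janson's form of small subgraph conditioning [20]. The function $f=\min(\Lambda,M)$ is bounded and continuous in $(Z,T)$. Therefore

$$E_Q(\mathcal L-f)^2=E_Q\mathcal L^2-2E_Pf+E_Qf^2$$

has upper limit at most $E(\Lambda-f)^2$, which tends to zero as $M\to\infty$. ∎

## V. Results and Discussion

### A. The Optimal Descriptors

The first result covers every retention, including the noiseless case.

**Theorem 1.** *For every tame model, every motif $F$ and every sequence $\varepsilon\in(0,1]$,*

$$W_F=N\varepsilon^{e(F)}t_F+O_P\big(1+\sqrt{N\varepsilon^{c(F)}}\big).$$

*In particular, $W_F/(N\varepsilon^{e(F)})\to t_F$ in probability whenever $N\varepsilon^{\rho(F)}\to\infty$.*

*Proof.* By Lemma 1, Lemma 2 applies with $\omega=O_P(1)$. Combine the two lemmas, and use $2e-c=\rho\ge e$. ∎

**Theorem 2.** *Let $L$ tame models agree on the densities of all motifs of rank below $r$, where $r\ge3$, and let $N\varepsilon^r\to\tau\in(0,\infty)$. Under model $l$, the descriptors of rank $r$ converge jointly to independent variables as follows.*

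*For bridgeless $F$,*

$$W_F\Rightarrow\mathrm{Poi}\Big(\tau t_F^l+\frac{k^r}{2r}\mathbf 1\{F=C_r\}\Big).\tag{9}$$

*For $F$ with a bridge and $v_F>0$,*

$$\frac{W_F-N\varepsilon^{e(F)}t_F^1}{\sqrt{\mu_F}}\Rightarrow\mathrm{Normal}\Big(\sqrt{\tau/v_F}\,(t_F^l-t_F^1),\,1\Big).\tag{10}$$

*These descriptors are optimal. If $p_l$ is the density of their limit law, with respect to counting and Lebesgue measure, then*

$$A_N\to A(\tau)=\frac1L\int\max_lp_l.\tag{11}$$

*Proof.* For bridgeless $F$ of rank $r$, whp $x_F(S)=z_F$. For $F\in\mathcal F$, Lemma 1 gives

$$x_F(S)=N\varepsilon^{e(F)}t_F^l+o_P(\sqrt{\mu_F}).\tag{12}$$

The limits (9) and (10) thus follow from Lemmas 3 and 4. Consider the rule that chooses the first $l$ maximizing $p_l$. For fixed Poisson coordinates its decision regions are polyhedra, whose boundaries have limiting probability zero. Its accuracy therefore tends to $A(\tau)$.

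It remains to prove $\limsup A_N\le A(\tau)$. All the models may be far from ER, so ER cannot serve as a reference law. We instead reveal to the classifier a part $B$ of $S$ that the models essentially share. This can only increase the optimal accuracy.

*Step 1: construction of $B$.* Whp every component of $S$ has at most $r$ edges, and those with a bridge have shapes in $\mathcal F$. For $F\in\mathcal F$, triangular inversion expresses $n_F(S)$ as a fixed linear combination of the $x_K(S)$ with $K\supseteq F$ and $e(K)\le r$.

Each of these counts fluctuates by $o_P(\sqrt{\mu_F})$, because $e(K)>c(F)$. If $t_K^l$ depends on $l$, then $\rho(K)\ge r$. Together with $c(K)\ge c(F)$, this gives

$$N\varepsilon^{e(K)}=\sqrt{N\varepsilon^{\rho(K)}}\,\sqrt{N\varepsilon^{c(K)}}=O(\sqrt{\mu_F}).$$

Hence $n_F(S)=\bar n_F^l+o_P(\sqrt{\mu_F})$, where the deterministic numbers $\bar n_F^l$ differ between models by $O(\sqrt{\mu_F})$. Put

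$$n_F^0=\max\big(0,\lfloor\min_l\bar n_F^l-\sqrt{\mu_F}\rfloor\big).$$

Whp $n_F(S)\ge n_F^0$. The excess, divided by $\sqrt{\mu_F}$, is a bounded deterministic sequence plus $o_P(1)$.

For each $F\in\mathcal F$, keep $n_F^0$ uniformly chosen components of shape $F$ intact, and delete the bridges of the others. Delete also the edges of the $u=z_{C_r}$ components that are $r$-cycles. Call the remaining graph $B$ and the set of deleted edges $X$. On the exceptional event, take $B=S$.

The graph $B$ is uniformly labeled. Its isomorphism type is a function of $(z_J)_{J\ne C_r}$, and this function is the same for all the models. The deletions add only $O_P(\sqrt{N\varepsilon^{e(J)}})$ components of each shape $J$, so $B$ is good whp.

*Step 2: the shifts.* For $F\in\mathcal F$, put $s_F=x_F(S)-x_F(B)$. Up to $O(u)$, this is a fixed linear combination of the excesses $n_K(S)-n_K^0$ with $K\supseteq F$, and for these $K$ we have $\mu_K=O(\mu_F)$. Take a subsequence along which $A_N$ tends to its upper limit. Along a further subsequence, $s_F/\sqrt{\mu_F}$ tends in probability under model $l$ to a constant $\theta_F^l$.

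The count $x_F(B)$ is a model-independent constant plus a fixed combination of the $z_J$ with $J\supseteq F$. These $J$ have $e(J)>c(F)$. By Lemma 3, $x_F(B)$ is therefore a model-independent number plus $o_P(\sqrt{\mu_F})$. Comparison with (12) gives

$$\theta_F^l-\theta_F^1=\lim\sqrt{N\varepsilon^{\rho(F)}/v_F}\;(t_F^l-t_F^1).\tag{13}$$

This is the mean in (10) if $\rho(F)=r$. It is zero for $\rho(F)<r$ by hypothesis, and for $\rho(F)>r$ by (6).

*Step 3: the accuracy.* Let $U$ list the $z_J$ with $e(J)=r$ and $J\ne C_r$. By Lemma 3, at cost $o(1)$ we may take $U$, $u$ and the remaining piece counts to be independent. The first two have Poisson laws $\pi_l$ and $\pi'_l$. The law of $B$ given $(U,u)$ then depends on neither $l$ nor $u$. Let $Q_U$ be the corresponding law of $(B,B\cup\Xi)$.

Given $B$ and the isomorphism type of $S$, the law of $X$ is invariant under the automorphisms of $B$. On events of probability tending to one, Steps 1 and 2 give the other hypotheses of Lemma 5 along every sequence with $U$ and $u$ fixed. The lemma therefore holds uniformly on those events. By Cauchy–Schwarz and the tightness of $(U,u)$, every classifier $\phi(B,G)$ satisfies

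$$P_l(\phi=l)\le\sum_{U,u}\pi_l(U)\pi'_l(u)\,E_{Q_U}\big[\mathbf 1\{\phi=l\}\min(\Lambda_{\theta^l,u},M)\big]+\delta.$$

Here $\delta$ does not depend on $\phi$, and it vanishes as $N\to\infty$ and then $M\to\infty$.

Sum over $l$, and bound the sum of the integrands by their maximum without the indicators. That maximum is a bounded continuous function of $(Z,T)$, so Lemma 4 allows passage to the limit. Removing the truncation gives

$$L\limsup A_N\le\sum_UE\max_l\Big[\pi_l(U)\sum_u\pi'_l(u)\Lambda_{\theta^l,u}\Big],\tag{14}$$

where $(Z,T)$ has law $\mathrm{Normal}(0,I)\times\mathrm{Poi}(\nu)$.

With $\lambda=\tau t^l_{C_r}$, we have

$$\sum_u\pi'_l(u)\frac{(T)_u}{\nu^u}=e^{-\lambda}(1+\lambda/\nu)^T.$$

This is the likelihood ratio of $\mathrm{Poi}(\nu+\lambda)$ to $\mathrm{Poi}(\nu)$. So the right side of (14) is the integral of the largest of $L$ densities, each the product of the laws (9) and $\mathrm{Normal}(\theta^l,I)$. Translate $Z$ by $\theta^1$. By (13), the coordinates of rank other than $r$ have the same law in all the models and integrate out. What remains is $\int\max_lp_l$. ∎

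**Corollary.** *Let two tame models have the same mean degree, and let $r$ be the lowest rank of a motif $F$ on which their densities differ. If $N\varepsilon^r\to\infty$, the single descriptor $W_F$ classifies them with vanishing error. If $N\varepsilon^r$ stays bounded, no classifier does. If $N\varepsilon^r\to0$, then $A_N\to1/2$.*

*Proof.* The first claim is Theorem 1. By the composition rule for (2), $A_N$ is nondecreasing in $\varepsilon$. The other claims follow because $A(\tau)<1$, and $A(\tau)\to1/2$ as $\tau\to0$. ∎

The Gaussian coordinates (10) have identity covariance within each class. For two models, their squared separation is the sum of the terms

$$I(F)=\tau\,(t_F^1-t_F^2)^2/v_F.$$

This is an exact counterpart of the importance that [1] estimates by canonical projection.

Every motif $F$ other than the edge is the best one for some pair of models. To see this, take $\lfloor N\beta_K\rfloor$ disjoint copies of each motif $K$ with at most $e(F)$ edges, for small $\beta_K>0$, and fill up with isolated nodes. The densities of these motifs are an invertible triangular function of $\beta$. A small change of $\beta$ can therefore alter $t_F$ and no other density. For the resulting pair, Theorem 2 shows that $W_F$ alone is optimal.

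### B. The Four Models

We first verify tameness. In WS and GG, the subnetworks on disjoint node sets are independent before relabeling. The variance of $x_F$ is thus bounded by the expected number of intersecting pairs of copies. It is $O(N)$ once all motif means are $O(N)$, so only the means need checking.

For GG, rescaling distances gives $Ex_F=Nt_F+O(\sqrt N)$ with $t_F>0$. The error comes from the boundary.

For WS, group the placements of $F$ on the ring by their clusters, meaning nodes chained by gaps of at most $m$, and by the relative positions within each cluster. There are finitely many patterns, and one with $g$ clusters has $N^g(1+O(1/N))$ placements. Each placement carries $F$ with the same probability, which is a polynomial in $1/N$. That probability is $O(N^{1-g})$, since at least $g-1$ edges join different clusters. Hence $Ex_F=Nt_F+O(1)$.

Applying (2) with a constant retention $a\in[0,1]$ preserves tameness. Indeed, $E[x_F(G)\mid\Gamma]$ is $1/\operatorname{aut}F$ times a sum over spanning subgraphs $F'\subseteq F$. The term of $F'$ is $a^{e(F')}q^{e(F)-e(F')}$ times its number of embeddings in $\Gamma$. If $F'$ has $g$ components, this number is the product of their embedding counts, up to $O_P(N^{g-1})$. Since $e(F)-e(F')\ge g-1$, the conditional mean has the form (1). The conditional variance is $O_P(N)$, because only copies sharing an edge are correlated. When the new density is zero, Markov's inequality suffices. Taking $a=0$ shows that ER is tame.

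| Model | $t_\triangle$ | $t_\wedge$ | $t_\square$ |
|---|---|---|---|
| ER | $0$ | $k^2/2$ | $0$ |
| WS | $\sigma^3\binom m2$ | $k^2/2-k(1+\sigma^2)/4$ | $\sigma^4m(m-1)(4m-5)/6$ |
| GG | $\frac{k^2}6\big(1-\frac{3\sqrt3}{4\pi}\big)$ | $k^2/2$ | $\frac{k^3}8\big(1-\frac{16}{3\pi^2}\big)$ |

*Table II. Densities of the motifs of ranks 3 and 4.*

The entries of Table II are standard computations. The wedge density is half the second factorial moment of the degree. The limiting degree is $\mathrm{Poi}(k)$ for ER and GG, and $m+\mathrm{Bin}(m,\sigma)+\mathrm{Poi}(m(1-\sigma))$ for WS. The ring has $\binom m2$ triangles and $2\binom m3+\sum_{j<m}j^2$ squares per node, and rewired edges create only $O_P(1)$ more.

For GG, two unit discs at distance $2\cos(\psi/2)$ overlap in area $\psi-\sin\psi$. This gives

$$t_\triangle=\frac{k^2}{3\pi}\int_{2\pi/3}^{\pi}(\psi-\sin\psi)\sin\psi\,d\psi,\qquad t_\square=\frac{k^3}{4\pi^2}\int_0^\pi(\psi-\sin\psi)^2\sin\psi\,d\psi.$$

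**Theorem 3.** *Consider ER, BA, WS and GG with the same mean degree.*

*(a) Suppose that $\varepsilon$ is known and $t_\triangle^{\rm WS}\ne t_\triangle^{\rm GG}$. The four models can be classified with vanishing error if and only if $N\varepsilon^3\to\infty$. If $N\varepsilon^3\to\tau\in(0,\infty)$, the maximum degree and the triangle count are optimal, and*

$$A_N\to\frac14\Big(1+\sum_{j\ge0}\max_l\frac{e^{-\lambda_l}\lambda_l^j}{j!}\Big),\qquad\lambda_l=\frac{k^3}6+\tau t_\triangle^l,$$

*where $l$ runs over ER, WS and GG.*

*(b) Suppose that $\varepsilon$ is only known to lie in $[\varepsilon_0,1]$. The four models can be classified with uniformly vanishing error if and only if $N\varepsilon_0^4\to\infty$.*

*(c) Let WS and GG be observed at retentions $a_1\varepsilon$ and $a_2\varepsilon$, where the constants $a_1,a_2\in(0,1]$ satisfy $a_1^3t_\triangle^{\rm WS}=a_2^3t_\triangle^{\rm GG}$, and $N\varepsilon^4\to\tau\in(0,\infty)$. Then $\langle k\rangle$, $\langle k^H(1)\rangle$ and $\langle k(2)\rangle$ are optimal for this pair. The limiting accuracy is (11) for one Poisson and one normal coordinate. The Poisson means are $k^4/8+\tau a_1^4t_\square^{\rm WS}$ and $k^4/8+\tau a_2^4t_\square^{\rm GG}$. The normal means differ by $a_1^2(1+\sigma^2)\sqrt{\tau/8}$.*

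*Proof.* For any $f(N)\to\infty$, the maximum degree of BA is whp at least $\sqrt N/f(N)$ [15]. Discarding loops and repeated edges costs at most a constant factor. If $N\varepsilon^3$ is bounded below, the hub therefore keeps more than $N^{1/7}$ edges whp. In a tame model, and in $\Xi$, there are $O_P(N)$ stars with eight edges, so the observed maximum degree is $O_P(N^{1/8})$. The maximum degree thus identifies BA. Part (a) now follows from Theorem 2 with $r=3$ and its Corollary.

For (c), first apply (2) to WS and GG with retentions $a_1$ and $a_2$. This gives tame models that agree at ranks 2 and 3. Retention $a$ multiplies $t_\triangle$ by $a^3$ and $t_\square$ by $a^4$. It turns a degree $d$ into $\mathrm{Bin}(d,a)+\mathrm{Poi}(k(1-a))$ in the limit, and so multiplies $t_\wedge-k^2/2$ by $a^2$. Theorem 2 with $r=4$ and $v_\wedge=k^2/2$ gives the stated limit and the optimality of $(W_\wedge,W_\square)$.

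By Lemma 4, whp $G$ has no $K_{2,3}$ and no square with a diagonal. By Theorem 1, $x_\triangle=O_P(N^{1/4})$. Hence (4) recovers $W_\square$ exactly, and $W_\wedge$ up to $o_P(\sqrt N)$, from the three degree averages. This proves (c).

For necessity in (b), suppose that $N\varepsilon_0^4$ is bounded along a subsequence. Choose $a_1,a_2$ as in (c), and $\tau$ so large that both retentions exceed $\varepsilon_0$ there. By (c), the error stays bounded away from zero.

For sufficiency, first identify BA as above. Next, declare ER if $x_\triangle\le\log N$. The ER law is unchanged by (2) and has $O_P(1)$ triangles, whereas WS and GG whp have at least $N^{1/4}$ by Theorem 1. Finally, put $\Psi=x_\wedge-N\langle k\rangle^2/2$. Expanding (3) and applying Theorem 1 gives

$$\Psi=W_\wedge-\frac{2W_{\rm edge}^2}N+O_P(1)=N\varepsilon^2\Big(t_\wedge-\frac{k^2}2\Big)+O_P(\sqrt N).$$

Declare WS if $\Psi<-N\varepsilon_0^2k/8$, and GG otherwise. By Table II and $N\varepsilon_0^2/\sqrt N\to\infty$, this is correct whp. These estimates hold along every sequence $\varepsilon\in[\varepsilon_0,1]$, and hence uniformly. ∎

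For the value $k=6$ used in [1], we have $t_\triangle^{\rm WS}\le3$ and $t_\triangle^{\rm GG}\approx3.52$. Part (a) therefore applies for every $\sigma$.

## VI. Concluding Remarks

For tame sparse models under random rewiring, the best descriptors are those of the motifs that differ in density and have the fewest edges plus bridges. At the threshold, no other measurement improves on them. This includes shortest paths, spectra and learned features.

The ranking supports the main observation of [1]. Once mean degrees are matched, the triangle is the only motif of lowest rank, so it comes first for every pair of tame models whose triangle densities differ. The ranking also shows where that observation stops. An unknown noise level can equalize the triangle densities, and the optimal separation of WS from GG is then given by hierarchical degrees, which had little weight in [1].

The results are asymptotic and make no numerical claim for networks of a few hundred nodes. They concern fixed mean degree and the independent noise (2). Heavy-tailed models lie outside Theorem 2, and BA enters Theorem 3 only through its largest hub. We have not determined the corresponding ranking for two scale-free models, or for rewiring that preserves degrees.

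## References

[1] L. da F. Costa and R. F. S. Andrade, *What are the best hierarchical descriptors for complex networks?*, arXiv:0705.4251 (2007).

[2] M. Middendorf et al., *Discriminative topological features reveal biological network mechanisms*, arXiv:q-bio/0402017 (2004).

[3] S. Motallebi, S. Aliakbary and J. Habibi, *Generative model selection using a scalable and size-independent complex network classifier*, arXiv:1306.2298 (2013).

[4] L. Raynal, T. Hoffmann and J.-P. Onnela, *Cost-based feature selection for network model choice*, arXiv:2101.07766 (2021).

[5] R. C. Appaw, N. Fountain-Jones and M. A. Charleston, *Leveraging advances in machine learning for the robust classification and interpretation of networks*, arXiv:2403.13215 (2024).

[6] T. T. Cai, T. Liang and A. Rakhlin, *On detection and structural reconstruction of small-world random networks*, arXiv:1604.06474 (2016).

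[7] C. Mao, A. S. Wein and S. Zhang, *Information-theoretic thresholds for planted dense cycles*, arXiv:2402.00305 (2024).

[8] T. L. H. Wee and C. Mao, *Cluster expansion of the log-likelihood ratio: optimal detection of planted matchings*, arXiv:2512.14567 (2025).

[9] C. Mao and T. L. H. Wee, *Optimal detection of geometry in random graphs and kernel matrices at critical thresholds*, arXiv:2610.15272 (2026).

[10] X. Chen and S. Li, *Rigorous low-degree implications for planted subgraph detection: noise and treewidth*, arXiv:2608.06279 (2026).

[11] X. Yu, I. Zadik and P. Zhang, *Counting stars is constant-degree optimal for detecting any planted subgraph*, arXiv:2403.17766 (2024).

[12] K. Bangachev and G. Bresler, *Graph quasirandomness for hypothesis testing of stochastic block models*, arXiv:2504.17202 (2025).

[13] C. Rush, F. Skerman, A. S. Wein and D. Yang, *Is it easier to count communities than find them?*, Proc. ITCS (2023).

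[14] A. Skeja, D. Gutiérrez Espinoza, F. Skerman and A. S. Wein, *Sharp low-degree thresholds for planted-vs-planted testing*, arXiv:2606.05266 (2026).

[15] A. Flaxman, A. Frieze and T. Fenner, *High degree vertices and eigenvalues in the preferential attachment graph*, Internet Math. **2**, 1 (2005).

[16] S. Bubeck, J. Ding, R. Eldan and M. Z. Rácz, *Testing for high-dimensional geometry in random graphs*, Random Struct. Algorithms **49**, 503 (2016).

[17] J. Chang, E. D. Kolaczyk and Q. Yao, *Estimation of subgraph densities in noisy networks*, arXiv:1803.02488 (2018).

[18] A. D. Barbour and P. Hall, *On the rate of Poisson convergence*, Math. Proc. Camb. Phil. Soc. **95**, 473 (1984).

[19] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs* (Wiley, 2000).

[20] S. Janson, *Random regular graphs: asymptotic distributions and contiguity*, Combin. Probab. Comput. **4**, 369 (1995).
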